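\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\w}{\wedge}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A short proof of the local stability of $p$-K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By inverting one second-order elliptic operator, we give a short proof of the theorem of Rao--Wan--Zhao that $p$-K\"ahler structures with the $(p,p+1)$-th mild $\p\db$-lemma persist under small differentiable deformations. The proof works under a weaker hypothesis, which is itself deformation open.
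\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The question of which special metrics survive a small change of complex structure goes back to Kodaira--Spencer \cite{KS}. We give a short proof of the following answer for $p$-K\"ahler structures, which Rao--Wan--Zhao obtained by a power series method.

\begin{theorem}[{\cite[Theorem 1.1]{RWZ}}]\label{main}
Let $\pi:\mathcal X\to B$ be a differentiable family of compact complex $n$-dimensional manifolds, and let $1\le p\le n-1$. Suppose that $X_0$ has a $p$-K\"ahler form and satisfies the $(p,p+1)$-th mild $\p\db$-lemma. Then for all $t$ near $0$ the fiber $X_t$ has a $p$-K\"ahler form, which depends smoothly on $t$ and is the given one at $t=0$.
\end{theorem}

A \emph{$p$-K\"ahler form} is a $d$-closed transverse $(p,p)$-form (Definition \ref{pkf}). The \emph{$(p,p+1)$-th mild $\p\db$-lemma} asks that a $(p,p+1)$-form be $\p\db$-exact as soon as it is $\p$-exact and $\db$-closed.

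The $1$-K\"ahler manifolds are the K\"ahler ones, and the $(n-1)$-K\"ahler manifolds are the balanced ones \cite[Proposition 1.15]{AA}. Since compact K\"ahler manifolds satisfy the $\p\db$-lemma \cite{DGMS}, Theorem \ref{main} contains two earlier results.

\begin{corollary}
Let $\pi:\mathcal X\to B$ be as above.
\begin{enumerate}[$(i)$]
\item \textup{(\cite[Theorem 15]{KS})} If $X_0$ is K\"ahler, then so is $X_t$ for small $t$.
\item \textup{(\cite[Theorem 1.5]{RWZ2})} If $X_0$ is balanced and satisfies the $(n-1,n)$-th mild $\p\db$-lemma, then $X_t$ is balanced for small $t$.
\end{enumerate}
\end{corollary}

Alessandrini--Bassanelli \cite{AB} showed that balanced metrics do not always persist. Other sufficient conditions are due to Wu \cite{Wu}, Fu--Yau \cite{FY} and Angella--Ugarte \cite{AU}.

The proof of Theorem \ref{main} in \cite{RWZ} passes to the Kuranishi family and writes $d$-closedness as a system of equations involving a Beltrami differential. It reduces this system to two equations, solves them order by order with the Bott--Chern Green's operator, and then proves convergence and regularity. Later, Rao--Zhang \cite{RZ} gave another proof under the full $\p\db$-lemma, building on work of Wei--Zhu and on Voisin's proof of \cite[Theorem 9.23]{Vo}. They remark that their approach does not seem to allow a weaker hypothesis, and they return to power series for their foliated version of Theorem \ref{main}. For K\"ahler manifolds, Liu--Zhu \cite{LZ} and Liu--Shen \cite{LS} extend closed forms by inverting an operator built from the Beltrami differential.

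We use the mild $\p\db$-lemma only through the following condition on a complex manifold $X$:
\begin{equation}\label{E}\tag{$\mathrm E_{p,q}$}
\text{every $d$-exact form in $A^{p+1,q}(X)\oplus A^{p,q+1}(X)$ lies in $dA^{p,q}(X)$.}
\end{equation}
Section \ref{mild} gives the second of the implications
\begin{align}
&\text{the $\p\db$-lemma}\nonumber\\
\Longrightarrow\ &\text{the $(p,q+1)$- and $(q,p+1)$-th mild $\p\db$-lemmata}\nonumber\\
\Longrightarrow\ &\text{condition \eqref{E}}.\label{imp}
\end{align}
In Section \ref{open} we see that \eqref{E} is deformation open and that \eqref{imp} cannot be reversed.

Our approach is as follows. We regard all the $X_t$ as complex structures on one Riemannian manifold $M$. Let $P_t$ be the pointwise orthogonal projection onto the forms of type $(p,q)$ on $X_t$. Let $Q_t$ be the one onto the orthogonal complement of the types $(p+1,q)$ and $(p,q+1)$. On $(p+q+1)$-forms, consider
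\[
L_t=dP_td^*+d^*d+\HH+Q_t(1+\Delta)Q_t,
\]
where $\Delta$ is the de Rham Laplacian and $\HH$ is its harmonic projection. One algebraic lemma, applied first to covectors and then to forms, shows that $L_t$ is elliptic and that $L_0$ is injective. So $L_t$ is invertible for small $t$, and a closed $(p,q)$-form $\Omega_0$ on $X_0$ has the closed extension
\[
\Omega(t)=P_t\Omega_0-P_td^*L_t^{-1}dP_t\Omega_0 .
\]
This proves the next theorem, which contains \cite[Theorem 4.1]{RWZ} by \eqref{imp}.

\begin{theorem}[=Theorem \ref{ext}]
If $X_0$ satisfies \eqref{E}, then every $d$-closed $(p,q)$-form on $X_0$ extends to a smooth family of $d$-closed $(p,q)$-forms on the nearby fibers $X_t$.
\end{theorem}

Theorem \ref{main} follows, because transversality is an open condition. Apart from the local smooth triviality of the family, the proof quotes only the two textbook facts (A) and (B) of Subsection \ref{fam}. It needs no Kuranishi family, Beltrami differential, power series or Bott--Chern Hodge theory, and none of the theorems of \cite{KS} on families of elliptic operators.

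Several ingredients have precedents. Obtaining the extension by an orthogonal projection is the idea of Kodaira--Spencer (see Remark \ref{proj}), and it is a classical principle that exactness of an elliptic complex survives small perturbations. The correction term in Lemma \ref{alg} is the one used in \cite[Lemma 4.8]{RWZ}. The space $A^{p+1,q}\oplus A^{p,q+1}$ is a term of the Schweitzer, or Bigolin, complex \cite{Sc,Pi}. Stelzig \cite{St} proved that this complex is elliptic, and Corollary \ref{two}$(ii)$ is one case of his result; we reprove it here. The contribution of this note is to single out \eqref{E} and the operator $L_t$.

Throughout, $A^{r,s}(X)$ is the space of smooth $(r,s)$-forms on $X$, taken to be zero unless $0\le r,s\le n$. The base $B$ is a domain in $\mathbb R^m$ containing $0$, and $X_t=\pi^{-1}(t)$. Statements in \cite{RWZ} are numbered as in its arXiv version.

\section{Deformations and transverse forms}

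This section fixes the notation and shows that transversality is open.

\subsection{Differentiable families}\label{fam}
We take differentiable families in the sense of \cite[Definition 4.1]{Ko}. After shrinking $B$ to a ball, we may identify $\mathcal X$ with $M\times B$ as a smooth manifold over $B$, where $M$ is the compact manifold underlying $X_0$ \cite[\S4.1]{Ko}. Write $\Lambda^j$ for the bundle of complex $j$-covectors on $M$ and $A^j$ for its smooth sections. The covectors of type $(r,s)$ on $X_t$ form a subbundle $\Lambda_t^{r,s}\subset\Lambda^{r+s}$ that depends smoothly on $(x,t)\in M\times B$. The operator $d$ and the orientation do not depend on $t$.

Fix any Riemannian metric on $M$. It gives Hermitian products $\langle\cdot,\cdot\rangle$ on the $\Lambda^j$, the $L^2$-product $(\cdot,\cdot)$, the adjoint $d^*$, the Laplacian $\Delta=dd^*+d^*d$, and the $L^2$-orthogonal projection $\HH$ onto $\ker\Delta$. For an integer $s\ge0$, let $W^s$ be the Sobolev space of forms with $s$ derivatives in $L^2$. We use two standard facts; see \cite[Chapter IV]{We} or \cite[Chapter III]{LM}.

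\begin{enumerate}[(A)]
\item The space $\ker\Delta$ is finite-dimensional and consists of smooth forms. A smooth form $u$ is $d$-exact if and only if $du=0$ and $\HH u=0$.
\item Let $D$ be a formally self-adjoint elliptic differential operator of order two on $A^j$. Then $D:W^{s+2}\to W^s$ is Fredholm of index zero for every $s\ge0$. If $u\in W^2$ and $Du$ is smooth, then $u$ is smooth.
\end{enumerate}

\subsection{The $p$-K\"ahler forms}

\begin{definition}[\cite{AA}]\label{pkf}
A real $(p,p)$-form $\omega$ on an $n$-dimensional complex manifold is \emph{transverse} if, at every point,
\begin{equation}\label{vol}
\omega\w\sqrt{-1}\,\tau_1\w\bar\tau_1\w\cdots\w\sqrt{-1}\,\tau_{n-p}\w\bar\tau_{n-p}>0
\end{equation}
for all linearly independent $(1,0)$-covectors $\tau_1,\dots,\tau_{n-p}$. It is a \emph{$p$-K\"ahler form} if in addition $d\omega=0$.
\end{definition}

The next observation is \cite[Proposition 4.12]{RWZ2}. We include a proof.

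\begin{lemma}\label{trans}
Let $\omega_t\in A^{p,p}(X_t)$ be real and continuous in $(x,t)$. If $\omega_0$ is transverse, then so is $\omega_t$ for small $t$.
\end{lemma}

\begin{proof}
Replacing the $\tau_i$ by another basis of their span multiplies the left side of \eqref{vol} by a positive number. So it suffices to test orthonormal tuples. Suppose that \eqref{vol} fails for $\omega_{t_j}$ on an orthonormal tuple in $\Lambda^{1,0}_{t_j}$, where $t_j\to0$. As $M$ is compact, a subsequence of these tuples converges to an orthonormal tuple in $\Lambda_0^{1,0}$. On this tuple \eqref{vol} fails for $\omega_0$, a contradiction.
\end{proof}

\section{The mild $\p\db$-lemma and its pointwise analogue}\label{mild}

We prove one lemma on double complexes and apply it twice.

\begin{definition}[{\cite[Definition 3.1]{RWZ}}]
A complex manifold $X$ satisfies the \emph{$(r,s)$-th mild $\p\db$-lemma} if $\p v\in\p\db A^{r-1,s-1}(X)$ whenever $v\in A^{r-1,s}(X)$ and $\p\db v=0$.
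\end{definition}

\begin{lemma}\label{alg}
Let $(K^{\bullet,\bullet},\p,\db)$ be a double complex with $\p\db=-\db\p$, and put $d=\p+\db$. Assume that
\begin{enumerate}[$(a)$]
\item if $v\in K^{p-1,q+1}$ and $\p\db v=0$, then $\p v\in\p\db K^{p-1,q}$;
\item if $v\in K^{p+1,q-1}$ and $\p\db v=0$, then $\db v\in\p\db K^{p,q-1}$.
\end{enumerate}
Then every $d$-exact element of $K^{p+1,q}\oplus K^{p,q+1}$ lies in $dK^{p,q}$.
\end{lemma}

\begin{proof}
Let $\beta=\sum_{r+s=p+q}\beta^{r,s}$ satisfy $d\beta\in K^{p+1,q}\oplus K^{p,q+1}$. The components of $d\beta$ of types $(p-1,q+2)$ and $(p+2,q-1)$ vanish:
\[
\db\beta^{p-1,q+1}+\p\beta^{p-2,q+2}=0,\qquad
\p\beta^{p+1,q-1}+\db\beta^{p+2,q-2}=0 .
\]
Hence $\p\db$ annihilates $\beta^{p-1,q+1}$ and $\beta^{p+1,q-1}$. By $(a)$ and $(b)$, there are $\mu\in K^{p-1,q}$ and $\nu\in K^{p,q-1}$ with
\[
\p\beta^{p-1,q+1}=\db\p\mu,\qquad \db\beta^{p+1,q-1}=\p\db\nu .
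\]
Then $\alpha=\beta^{p,q}+\p\mu+\db\nu$ lies in $K^{p,q}$, and
\[
d\alpha=(\p\beta^{p,q}+\db\beta^{p+1,q-1})+(\db\beta^{p,q}+\p\beta^{p-1,q+1})=d\beta.\qedhere
\]
\end{proof}

\begin{corollary}\label{two}
Let $X$ be a complex manifold.
\begin{enumerate}[$(i)$]
\item If $X$ satisfies the $(p,q+1)$- and $(q,p+1)$-th mild $\p\db$-lemmata, then it satisfies \eqref{E}.
\item Let $\xi\ne0$ be a real covector at $x\in X$. If $u\in\Lambda_x^{p+1,q}\oplus\Lambda_x^{p,q+1}$ and $\xi\w u=0$, then $u=\xi\w\alpha$ for some $\alpha\in\Lambda_x^{p,q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ Take $K=A^{\bullet,\bullet}(X)$. Condition $(a)$ is the $(p,q+1)$-th mild lemma, and $(b)$ is the complex conjugate of the $(q,p+1)$-th one.

$(ii)$ Let $\xi'$ and $\xi''=\overline{\xi'}$ be the $(1,0)$- and $(0,1)$-parts of $\xi$; both are nonzero. Take $K=\Lambda_x^{\bullet,\bullet}$ with the differentials $\xi'\w$ and $\xi''\w$. Complete $\xi'$ to a basis of $\Lambda_x^{1,0}$, and use the conjugate basis of $\Lambda^{0,1}_x$. If $v$ has pure type and $\xi'\w\xi''\w v=0$, then each monomial of $v$ contains $\xi'$ or $\xi''$. So $v=\xi'\w v_1+\xi''\w v_2$ with $v_1,v_2$ of pure type, and
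\[
\xi'\w v=\xi'\w\xi''\w v_2,\qquad \xi''\w v=-\xi'\w\xi''\w v_1 .
\]
Thus $(a)$ and $(b)$ hold. Finally, $\xi\w u=0$ implies $u=\xi\w\beta$ for some $\beta$, so Lemma \ref{alg} applies to $u$.
\end{proof}

\section{Elliptic proof of the main result}\label{proof}

We prove the following extension theorem, and then deduce Theorem \ref{main} from the case $p=q$.

\begin{theorem}\label{ext}
Suppose that $X_0$ satisfies \eqref{E}. Then there is a neighborhood $U$ of $0$ in $B$ with the following property. For every $d$-closed $\Omega_0\in A^{p,q}(X_0)$, there are $d$-closed forms $\Omega(t)\in A^{p,q}(X_t)$, $t\in U$, which are smooth in $(x,t)$ and satisfy $\Omega(0)=\Omega_0$.
\end{theorem}

\subsection{The operator and its inverse}
Let
\[
P_t:\Lambda^{p+q}\to\Lambda_t^{p,q},\qquad
Q_t:\Lambda^{p+q+1}\to\bigl(\Lambda_t^{p+1,q}\oplus\Lambda_t^{p,q+1}\bigr)^{\perp}
\]
be the pointwise orthogonal projections. They are self-adjoint bundle endomorphisms, smooth in $(x,t)$. On $A^{p+q+1}$ define the formally self-adjoint operators
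\[
R_t=d^*d+\HH+Q_t(1+\Delta)Q_t,\qquad L_t=dP_td^*+R_t .
\]
Let $\cE_t$ be the space of $d$-exact forms in $A^{p+1,q}(X_t)\oplus A^{p,q+1}(X_t)$. Since $X_t$ is a complex manifold,
\begin{equation}\label{incl}
dA^{p,q}(X_t)\subset\cE_t,
\end{equation}
and \eqref{E} for $X_t$ says that equality holds. By (A), a smooth form $u$ lies in $\cE_t$ exactly when $du$, $\HH u$ and $Q_tu$ all vanish. Also
\[
(R_tu,u)=\|du\|^2+\|\HH u\|^2+\|Q_tu\|^2+\|dQ_tu\|^2+\|d^*Q_tu\|^2 .
\]
So $R_t\ge0$, and for smooth $u$,
\begin{equation}\label{ker}
(R_tu,u)=0\iff u\in\cE_t\iff R_tu=0 .
\end{equation}

\begin{proposition}\label{inv}
If $X_0$ satisfies \eqref{E}, there is a neighborhood $U$ of $0$ such that $L_t:W^{s+2}\to W^s$ is invertible for all $t\in U$ and all $s\ge0$. For each $s$, the inverse is a smooth function of $t\in U$ in the operator norm.
\end{proposition}

\begin{proof}
We first show that the differential operator $L_t-\HH$ is elliptic. Let $\xi\ne0$ be a real covector and put $e=\xi\w{}$. The principal symbol at $\xi$ is
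\[
eP_te^*+e^*e+|\xi|^2Q_t,
\]
a sum of three nonnegative endomorphisms. If $u$ is in its kernel, then $P_te^*u=0$, $eu=0$ and $Q_tu=0$. By Corollary \ref{two}$(ii)$, the last two equations give $u=e\alpha$ with $\alpha=P_t\alpha$. Hence $|u|^2=\langle P_te^*u,\alpha\rangle=0$.

The operator $\HH$ has finite rank and smooth image. So by (B), $L_t:W^{s+2}\to W^s$ is Fredholm of index zero, and its kernel consists of smooth forms. In particular, the kernel does not depend on $s$.

Next we show that $L_0$ is injective. If $L_0u=0$, then
\[
0=(L_0u,u)=\|P_0d^*u\|^2+(R_0u,u).
\]
So $P_0d^*u=0$, and $u\in\cE_0$ by \eqref{ker}. By \eqref{E}, $u=d\alpha$ with $\alpha=P_0\alpha$. Hence $\|u\|^2=(P_0d^*u,\alpha)=0$.

Thus $L_0:W^2\to W^0$ is invertible. The coefficients of $L_t-\HH$ are smooth in $(x,t)$, so $L_t:W^{s+2}\to W^s$ is a smooth function of $t$ in the operator norm, for each $s$. Therefore $L_t:W^2\to W^0$ is invertible for $t$ in a neighborhood $U$ of $0$. For such $t$ and any $s$, the operator $L_t:W^{s+2}\to W^s$ has kernel zero and index zero, so it is invertible. The last assertion holds because inversion of bounded operators is a smooth map.
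\end{proof}

By the Sobolev embedding theorem, $L_t^{-1}$ takes smooth forms to smooth forms.

\subsection{Construction of the closed extension}

\begin{proposition}\label{solve}
For $t\in U$, every $\gamma\in\cE_t$ satisfies $\gamma=d\bigl(P_td^*L_t^{-1}\gamma\bigr)$.
\end{proposition}

\begin{proof}
Put $u=L_t^{-1}\gamma$. Then $R_tu=\gamma-dP_td^*u$, which lies in $\cE_t$ by \eqref{incl}. So $R_t(R_tu)=0$ by \eqref{ker}, and $\|R_tu\|^2=(u,R_tR_tu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
For $t\in U$, set
\begin{equation}\label{formula}
\Omega(t)=P_t\Omega_0-P_td^*L_t^{-1}dP_t\Omega_0\in A^{p,q}(X_t).
\end{equation}
Proposition \ref{solve} with $\gamma=dP_t\Omega_0$ gives $d\Omega(t)=0$. Since $P_0\Omega_0=\Omega_0$ and $d\Omega_0=0$, we have $\Omega(0)=\Omega_0$. By Proposition \ref{inv}, $t\mapsto\Omega(t)$ is a smooth map from $U$ to every $W^s$. By the Sobolev embedding theorem, $\Omega(t)$ is smooth in $(x,t)$.
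\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{two}$(i)$ with $q=p$, the fiber $X_0$ satisfies $(\mathrm E_{p,p})$. Apply Theorem \ref{ext} to the given $p$-K\"ahler form $\Omega_0$, and put
\[
\omega_t=\tfrac12\bigl(\Omega(t)+\overline{\Omega(t)}\bigr).
\]
This is a smooth family of real $d$-closed $(p,p)$-forms on $X_t$ with $\omega_0=\Omega_0$. By Lemma \ref{trans}, $\omega_t$ is transverse for small $t$.
\end{proof}

\begin{remark}\label{proj}
If $\zeta\in A^{p,q}(X_t)$ is $d$-closed, then \eqref{formula} gives $(\Omega(t),\zeta)=(\Omega_0,\zeta)$. So $\Omega(t)$ is the closed $(p,q)$-form on $X_t$ nearest to $\Omega_0$ in $L^2$. Kodaira--Spencer project instead onto the Bott--Chern harmonic forms, and need the dimension of that space to be constant. This dimension can jump under the hypotheses of Theorem \ref{main}; see \cite[Example 3.8]{RWZ}.
\end{remark}

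\section{Deformation openness of the hypothesis}\label{open}

The proof above gives a little more than Theorem \ref{main}.

\begin{corollary}\label{cor-open}
If $X_0$ satisfies \eqref{E}, then so does $X_t$ for small $t$. If $X_0$ is $p$-K\"ahler and satisfies $(\mathrm E_{p,p})$, then $X_t$ has both properties for small $t$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{solve}. For the second, note that the proof of Theorem \ref{main} used the mild $\p\db$-lemma only to obtain $(\mathrm E_{p,p})$.
\end{proof}

\begin{example}
Ugarte--Villacampa \cite[Example 3.7]{UV} constructed a family of balanced nilmanifolds $I_\lambda$, $0\le\lambda<1$, of complex dimension three. As recalled in \cite[Example 3.6]{RWZ}, the $(2,3)$-th mild $\p\db$-lemma holds on $I_0$ and fails on $I_\lambda$ for $\lambda\ne0$. The argument of Section \ref{proof} applies unchanged over a half-interval, so $I_\lambda$ satisfies $(\mathrm E_{2,2})$ for small $\lambda$. Thus \eqref{imp} cannot be reversed, even for balanced manifolds.
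\end{example}

\begin{example}
The Iwasawa manifold is balanced and has small deformations that are not \cite{AB}, so it must violate $(\mathrm E_{2,2})$. To see this directly, take its holomorphic coframe with $d\eta^1=d\eta^2=0$ and $d\eta^3=-\eta^1\w\eta^2$. The exact $(2,3)$-form
\[
\gamma=d(\eta^3\w\bar\eta^1\w\bar\eta^2\w\bar\eta^3)=-\eta^1\w\eta^2\w\bar\eta^1\w\bar\eta^2\w\bar\eta^3
\]
has $\int\gamma\w\eta^3\ne0$. On the other hand, every $(2,2)$-form $\alpha$ satisfies $\int d\alpha\w\eta^3=-\int\alpha\w d\eta^3=0$ for reasons of type.
\end{example}

\end{document}
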